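\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\phic}{\phi_{\CC}}
\newcommand{\phir}{\phi_{\RR}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{New bounds on the complex flow number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how close to each other the absolute values of a nowhere-zero complex flow on a graph can be. One plus the least possible ratio between the largest and the smallest of them is the complex flow number of the graph. Jain conjectured that it equals $2$ for all $4$-edge-connected graphs, and the known bound for that class is $1+\sqrt2$. We lower it to $9/4$. For arbitrary bridgeless graphs the known bound is $3$. We show that it is not optimal, replacing it by $1+24/\sqrt{145}$, and that it can be improved for every strictly convex norm on the plane. Jain's conjecture itself remains open.
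\end{abstract}

\section{Introduction}

This paper is about the following optimization problem: assign nonzero complex numbers to the edges of an oriented graph so that Kirchhoff's law holds at every vertex, keeping their absolute values as close to each other as possible. Geometrically, the numbers around each vertex must close up into a polygon, and we want all these polygons to be nearly equilateral, with a common side length.

\begin{definition}\label{def:main}
Let $G=(V,E)$ be a bridgeless graph with a fixed orientation. A \emph{complex flow} on $G$ is a vector $f\in\CC^E$ such that, at each vertex, the values on the outgoing edges and on the incoming edges have the same sum. The \emph{complex flow number} of $G$ is
$$\phic(G)=1+\inf\left\{\frac{\max_e|f_e|}{\min_e|f_e|} \, : \, f \text{ is a complex flow with no zero entries}\right\}.$$
\end{definition}

The orientation plays no role, since reversing an edge only changes the sign of its value. Allowing only real flows, we get the usual circular flow number, which we write as $\phir(G)$. Clearly $2\leq\phic(G)\leq\phir(G)$, and being free to choose phases instead of signs does make a difference.

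\begin{example}
Take two vertices joined by three parallel edges, all with the same orientation. If three real numbers sum to zero, the largest absolute value is at least twice the smallest, so the flow $(1,1,-2)$ is optimal and $\phir=3$. On the other hand, the cube roots of unity give $\phic=2$. Phases do not remove every obstruction, as $\phic(K_4)=1+\sqrt2$ (see \cite{MMRTlower}).
\end{example}

Flows of constant absolute value go back to a conjecture of Jain \cite{Jain} and to the work of Thomassen \cite{Thomassen}, while the parameter $\phic$ was introduced by Mattiolo, Mazzuoccolo, Rajn\'ik and Tabarelli \cite{MMRT}. Two general upper bounds are known. For $4$-edge-connected graphs we have $\phic\leq1+\sqrt2\approx2.414$, by \cite{MMRT} and Jaeger's $4$-flow theorem. For bridgeless graphs, Li, Li, Luo and Su \cite{LLLS} derived $\phic\leq3$ from Seymour's $6$-flow theorem. To our knowledge these are the best bounds available, and here we improve both, to $9/4$ and to $1+24/\sqrt{145}\approx2.993$, respectively. The values one hopes for are $2$ and $(3+\sqrt5)/2$, and we reach neither. The first of our bounds closes about two fifths of the gap. The second is numerically a small step, and its interest lies in showing that $3$ is not the right constant.

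Section 2 fixes notation and collects the rounding facts used throughout. In Section 3 we describe the two open problems behind this work and what is known about them. Section 4 recalls a recent theorem of Jafari and puts it in the form we need. The two new bounds, Theorems \ref{thm:four} and \ref{thm:bridgeless}, are proved in Section 5. We end in Section 6 by carrying them over to other norms and listing some questions.

\section{Notation and basic properties}\label{sec:basic}

Graphs are finite and may have parallel edges. A loop can carry any value, so we delete loops whenever they appear. For $S\subseteq V$, we write $d(S)$ for the number of edges with exactly one end in $S$ and $e(S)$ for the number of edges with both ends in $S$. The number of edges between disjoint sets $S$ and $T$ is $e(S,T)$. Note that $d(S)$ has the parity of the sum of the degrees in $S$.

\begin{definition}
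We say that $G$ has \emph{no small odd cuts} if $d(S)\notin\{1,3\}$ for every $S\subseteq V$.
\end{definition}

Every $4$-edge-connected graph has this property. For a vector $x$ indexed by $E$, its \emph{boundary} $\partial x$ is the vector indexed by $V$ given by
$$\partial x(v)=\sum_{e\text{ leaving }v}x_e-\sum_{e\text{ entering }v}x_e,$$
so flows are the vectors with zero boundary.

A set $F\subseteq E$ is \emph{even} if every vertex meets an even number of its edges. The symmetric difference $F\triangle F'$ of two even sets is even, and so is the support of any flow with values in $\{0,\pm1\}$. Conversely, an even set $F$ is a disjoint union of cycles, and sending one unit around each of them gives a flow that is $\pm1$ on $F$ and $0$ elsewhere. We fix one such flow and call it $h_F$. We will have no control over its signs.

The next fact is classical, and we prove it only to keep the presentation self-contained.

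\begin{lemma}\label{lem:round}
Let $x\in\RR^E$ have integer boundary. Then there is $w\in\ZZ^E$ with $\partial w=\partial x$ and $w_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ for every edge $e$.
\end{lemma}
\begin{proof}
Since $\partial x$ is integer, no vertex meets exactly one edge with a noninteger value. So, if there are such edges, they contain a cycle. Send flow around that cycle until one of its values first becomes an integer. This preserves the boundary, keeps every value between its original floor and ceiling, and decreases the number of noninteger values. Repeating the step gives $w$.
\end{proof}

Both of our constructions use it to cut an integer vector in half. For flows, this is a case of the decomposition of Little, Tutte and Younger \cite{LTY}.

\begin{corollary}\label{cor:half}
Let $W\in\ZZ^E$ satisfy $\partial W=2\beta$, with $\beta\in\ZZ^V$. Then $W=w+w'$, where $\partial w=\partial w'=\beta$ and $w_e,w'_e\in\{\lfloor W_e/2\rfloor,\lceil W_e/2\rceil\}$ for every edge $e$.
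\end{corollary}
\begin{proof}
Obtain $w$ by applying Lemma \ref{lem:round} to $W/2$, and set $w'=W-w$.
\end{proof}

\section{Motivation and connections}

Each of Tutte's $3$-flow and $5$-flow conjectures has a counterpart for complex flows. In this section we present the two counterparts, together with the results we set out to improve. Recall that a \emph{nowhere-zero $k$-flow} is an integer flow with all absolute values in $\{1,\dots,k-1\}$.

\subsection{Unit vector flows}

A graph with a nowhere-zero $3$-flow has a complex flow whose values are, up to sign, cube roots of unity \cite{Thomassen}. Tutte's $3$-flow conjecture would therefore imply the following.

\begin{conjecture}[\cite{Jain}]\label{conj:jain}
Every $4$-edge-connected graph $G$ has $\phic(G)=2$.
\end{conjecture}

This holds for $6$-edge-connected graphs, since they have nowhere-zero $3$-flows \cite{LTWZ}. For $4$-edge-connected graphs, Jaeger \cite{Jaeger} proved the existence of a nowhere-zero $4$-flow or, equivalently, of two even sets $F$ and $F'$ covering $E$. The flow $h_F+ih_{F'}$ then has absolute values $1$ and $\sqrt2$.

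\begin{proposition}[\cite{MMRT}]\label{prop:sqrt2}
If $G$ has a nowhere-zero $4$-flow, then $\phic(G)\leq1+\sqrt2$.
\end{proposition}

Since $K_4$ attains this bound, any progress on Conjecture \ref{conj:jain} has to use more about $4$-edge-connected graphs than the existence of a $4$-flow.

\subsection{A complex analogue of the 5-flow conjecture}

It is shown in \cite{MMRT} that the oriented $5$-cycle double cover conjecture would give a positive answer to the following question.

\begin{problem}[\cite{MMRT}]\label{prob:golden}
Does every bridgeless graph $G$ have $\phic(G)\leq(3+\sqrt5)/2$?
\end{problem}

The unconditional results all start from Seymour's theorem, which we state in the form that comes out of its proof.

\begin{theorem}[\cite{Seymour}]\label{thm:seymour}
Every bridgeless graph has an even set $F$ and an integer flow $g$ such that $|g_e|\leq2$ for all $e$, and $g_e\neq0$ for all $e\notin F$.
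\end{theorem}

The flow $g+ih_F$ gives $\phic\leq1+\sqrt5$, as observed in \cite{MMRT}. In \cite{LLLS}, the flow $g$ is split into two flows with values in $\{0,\pm1\}$, which are then sent in different directions of the plane. This leads to a better constant.

\begin{proposition}[\cite{LLLS}]\label{prop:three}
Every bridgeless graph $G$ has $\phic(G)\leq3$. The same bound holds if the absolute value in Definition \ref{def:main} is replaced by the $\ell_p$ norm on $\RR^2$, for any $1\leq p\leq\infty$.
\end{proposition}

The cases $p=1$ and $p=\infty$ are also studied in \cite{GKMRR}.

\section{Jafari's Theorem}

What we will use in place of a $4$-flow is a flow modulo $10$ with all its values close to $5$. Its existence follows from a recent theorem of Jafari, which builds on a lemma of Alon, Buci\'c and Davies. The purpose of this section is to make that deduction. The reductions involved are standard and we claim no novelty for them. See also \cite{Naserasr} for closely related bounds on circular flows.

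For a graph $H$ with at least two vertices, let $\tau(H)$ be the minimum, over all partitions of its vertices into $k\geq2$ nonempty parts, of the number of edges joining different parts divided by $k-1$. This is the fractional spanning tree packing number of $H$. The following is the theorem on integer intervals in \cite{Jafari}.

\begin{theorem}[Jafari's Theorem]\label{thm:jafari}
Let $1\leq L<q$ be integers, and let $H$ be a graph with $L\,\tau(H)\geq q$. Then, for every $r\in\ZZ^{E(H)}$ and every $\gamma\in\ZZ^{V(H)}$ whose entries sum to zero modulo $q$, there is $y\in\ZZ^{E(H)}$ such that
$$\partial y\equiv\gamma \pmod q \qquad\text{and}\qquad r_e\leq y_e\leq r_e+L \ \text{ for every edge } e.$$
\end{theorem}

We will take $q=10$ and $L=4$, which requires $\tau\geq5/2$. Vertices of degree four prevent us from finding subgraphs that are this dense, so we remove them first. The next lemma is a special case of Zhang's splitting lemma \cite{Zhang}, and we include a short proof.

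\begin{lemma}\label{lem:split}
Let $G$ have no small odd cuts, and let $v$ have degree four. Then $v$ can be split into two vertices of degree two so that the resulting graph has no small odd cuts.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_4$ be the edges at $v$ and $v_1,\dots,v_4$ their other ends, which need not be distinct. For $S\subseteq V\setminus\{v\}$ set $I(S)=\{j:v_j\in S\}$, so that
\begin{equation}\label{eq:addv}
d(S\cup\{v\})=d(S)+4-2|I(S)|.
\end{equation}
Split $v$ into a vertex $v'$ meeting $e_1,e_2$ and a vertex $v''$ meeting $e_3,e_4$, and suppose this creates a cut of size one or three. That cut must separate $v'$ from $v''$, so one of its sides is $S\cup\{v'\}$ with $S\subseteq V\setminus\{v\}$, and its size is $d(S)+2-2|I(S)\cap\{1,2\}|$. Hence $d(S)$ is odd, and therefore at least five, which forces $d(S)=5$ and $\{1,2\}\subseteq I(S)$. The number in \eqref{eq:addv} is then odd too, hence at least five, so $I(S)=\{1,2\}$.

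If the splitting that pairs $e_1$ with $e_3$ also fails, we get in the same way a set $T\subseteq V\setminus\{v\}$ with $d(T)=5$ and $I(T)=\{1,3\}$. We show that this is impossible.

Suppose $d(S\cap T)$ is odd. Then so is $d(S\cup T)$, and since $|I(S\cup T)|=3$, equation \eqref{eq:addv} gives $d(S\cup T)\geq7$. Thus
$$12\leq d(S\cap T)+d(S\cup T)\leq d(S)+d(T)=10,$$
a contradiction. Suppose now that $d(S\cap T)$ is even. Then $d(S\setminus T)$ and $d(T\setminus S)$ are odd. As $e_1$ joins $S\cap T$ to the complement of $S\cup T$, we get
$$10\leq d(S\setminus T)+d(T\setminus S)=d(S)+d(T)-2e\big(S\cap T,V\setminus(S\cup T)\big)\leq8,$$
again a contradiction. So one of the two splittings works.
\end{proof}

\begin{proposition}\label{prop:modten}
If $G$ has no small odd cuts, there is $y\in\{3,4,5,6,7\}^E$ with $\partial y\equiv0\pmod{10}$.
\end{proposition}
\begin{proof}
The statement does not depend on the orientation, since we can reverse an edge and replace $y_e$ by $10-y_e$. We use induction on the number of edges, the case of no edges being trivial. Isolated vertices can be ignored, and no vertex has degree one or three.

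If a vertex has degree two, orient its edges as a path through it and replace them by a single edge. This creates no small odd cuts, so induction applies, and we give both old edges the value of the new one, or the value $5$ if the new edge is a loop. If a vertex has degree four, split it by Lemma \ref{lem:split}, apply the previous step to the resulting graph, and identify the two vertices again.

We may therefore assume that all degrees are at least five, so that $e(V)\geq\frac52|V|$. Take $S\subseteq V$ minimal with
$$|S|\geq2\qquad\text{and}\qquad e(S)\geq\tfrac52(|S|-1),$$
and let $H$ be the subgraph induced by $S$. Given a partition of $S$ into $k\geq2$ parts $S_j$, minimality gives $e(S_j)\leq\frac52(|S_j|-1)$ for each $j$, so at least $\frac52(k-1)$ edges join different parts. In other words, $\tau(H)\geq5/2$.

Contracting $S$ to a single vertex gives a graph with fewer edges and no small odd cuts. By induction we can choose values in $\{3,\dots,7\}$ on the edges outside $H$ whose boundary, modulo $10$, vanishes outside $S$ and sums to zero over $S$. Theorem \ref{thm:jafari}, with $q=10$, $L=4$ and all $r_e=3$, provides values on the edges of $H$ that cancel this boundary on $S$.
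\end{proof}

It is convenient to center these values at zero.

\begin{corollary}\label{cor:z}
If $G$ has no small odd cuts, there are $z\in\{0,\pm1,\pm2\}^E$ and $\beta\in\ZZ^V$ such that $\partial z=5\beta$ and $\beta(v)\equiv\deg(v)\pmod2$ for every vertex $v$.
\end{corollary}
\begin{proof}
Let $\one$ be the all-ones vector and take $y$ from Proposition \ref{prop:modten}. Set $z=y-5\cdot\one$ and $\beta=\frac15\partial y-\partial\one$. The entries of $\frac15\partial y$ are even, while $\partial\one(v)$ has the parity of $\deg(v)$.
\end{proof}

\section{Upper bounds}

We now prove the two new bounds. In both cases we must add flows of the form $h_F$ without knowing their signs. The idea is to send them, on the edges that matter, in a direction orthogonal to the value already there, so that the sign has no effect on the absolute value.

\subsection{The 4-edge-connected case}

We look for a flow $u+ih_F$ with $u$ real. For its absolute values to be close, $|u|$ should be nearly constant outside $F$ and small on $F$. A $4$-flow meets the first requirement exactly, but allows $u$ to be as large on $F$ as outside it. The next result says that, in the absence of small odd cuts, one requirement can be traded for the other.

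\begin{proposition}\label{prop:trade}
Let $G$ have no small odd cuts, and let $0\leq t\leq1/3$. Then there are an even set $F$ and a real flow $u$ such that
$$|u_e|\in\{1,1+t\}\ \text{ for } e\notin F,\qquad |u_e|\leq1-t\ \text{ for } e\in F.$$
\end{proposition}
\begin{proof}
Take $z$ and $\beta$ from Corollary \ref{cor:z}. The vector $2z/5$ has boundary $2\beta$ and all its entries lie in $(-1,1)$. By Lemma \ref{lem:round} there is an integer vector $W$ with
$$\partial W=2\beta,\qquad W_e\in\{0,\sgn z_e\}\ \text{ for every edge } e.$$
Write $W=w+w'$ as in Corollary \ref{cor:half}. Then $\partial w=\partial w'=\beta$, both $w_e$ and $w'_e$ belong to $\{0,\sgn z_e\}$, and the supports of $w$ and $w'$ are disjoint.

Let $F=\{e:w_e=0\}$. The number of edges at a vertex $v$ that are not in $F$ has the parity of $\partial w(v)=\beta(v)$, which is the parity of $\deg(v)$. So $F$ is even. Now set
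$$u=(1+2t)\,w-t\,z-(1-3t)\,w'.$$
Its boundary is $\big((1+2t)-5t-(1-3t)\big)\beta=0$, so $u$ is a flow.

If $e\notin F$, then $z_e\neq0$, $w_e=\sgn z_e$ and $w'_e=0$. Hence $|u_e|=1+2t-t|z_e|$, which is $1+t$ or $1$. If $e\in F$, then $w_e=0$, and since $1-3t\geq0$ we get
$$|u_e|\leq 2t+(1-3t)=1-t.\qedhere$$
\end{proof}

The two-step rounding is the point of the proof. Rounding $z/5$ directly would produce a suitable $w$, but not a second vector $w'$ with the same boundary and disjoint support, and we would be left with the single case $t=1/3$.

\begin{theorem}\label{thm:four}
If $G$ has no small odd cuts, and in particular if $G$ is $4$-edge-connected, then
$$\phic(G)\leq\frac94.$$
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:trade} with $t=1/4$ and let $f=u+ih_F$. Outside $F$, the absolute value of $f$ is $1$ or $5/4$. For $e\in F$ we have
$$1\leq|f_e|^2=u_e^2+1\leq\left(\tfrac34\right)^2+1=\left(\tfrac54\right)^2.\qedhere$$
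\end{proof}

\begin{example}
To see the construction at work, take two vertices joined by five parallel edges with the same orientation, and $y=(7,7,6,5,5)$. Then $z=(2,2,1,0,0)$ and $\beta=\pm1$. We can choose $w=(0,0,1,0,0)$ and $w'=(1,0,0,0,0)$, so $F$ consists of all edges but the third. For $t=1/4$ we have $4u=6w-z-w'$, and one possible outcome is
$$4f=(-3+4i,\ -2-4i,\ 5,\ 4i,\ -4i).$$
Both extreme absolute values occur, so our estimate for this construction is exact. The graph itself has better flows, such as the one given by the fifth roots of unity.
\end{example}

\subsection{The bridgeless case}

For general bridgeless graphs we start from the three flows used in \cite{LLLS}, namely $h_F$ and the two halves of the flow $g$ of Theorem \ref{thm:seymour}. With suitable coefficients, the shortest values of their combination are $\pm a$ and $\pm b$, for two vectors $a$ and $b$ of the same length, and the longest are $\pm2a$ and $\pm2b$.

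Our observation is that there is an even set containing all edges of value $\pm a$ and no edge of value $\pm b$, $\pm2a$ or $\pm2b$, and similarly with $a$ and $b$ exchanged. Along these sets we can lengthen the shortest values without touching the longest. We record this for arbitrary coefficients. In what follows, different occurrences of $\pm$ are independent.

\begin{lemma}\label{lem:values}
Let $G$ be bridgeless and let $a,b,a',b'\in\RR^2$. Then $G$ has a flow with values in $\RR^2$, each of which has one of the forms
\begin{center}
\begin{tabular}{ll}
\textup{(short)} & $\pm a\pm a'$, \quad $\pm b\pm b'$;\\[2pt]
\textup{(middle)} & $\pm(a+b)\pm a'\pm b'$, \quad $\pm(a-b)\pm a'\pm b'$,\\[2pt]
 & $\pm(2a-b)\pm b'$, \quad $\pm(2b-a)\pm a'$;\\[2pt]
\textup{(long)} & $\pm2a$, \quad $\pm2b$.
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Take $F$ and $g$ from Theorem \ref{thm:seymour}, and write $g=g_1+g_2$ by Corollary \ref{cor:half} with $\beta=0$. Then $g_1$ and $g_2$ are flows with values in $\{0,\pm1\}$, and they agree wherever both are nonzero. Their supports $C_1$ and $C_2$ are even, and $E=C_1\cup C_2\cup F$. Consider the flow
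$$f=g_1\,a+g_2\,b+h_F\,(a-b)+h_{F\triangle C_1}\,a'+h_{F\triangle C_2}\,b'.$$
Its value on an edge depends, up to signs, only on which of the three sets contain that edge. The seven possibilities are listed below.
\begin{center}
\begin{tabular}{l|l|l}
sets containing the edge & first three terms & last two terms\\ \hline
$C_1$ & $\pm a$ & $\pm a'$\\
$C_2$ & $\pm b$ & $\pm b'$\\
$F$ & $\pm(a-b)$ & $\pm a'\pm b'$\\
$C_1,C_2$ & $\pm(a+b)$ & $\pm a'\pm b'$\\
$C_1,F$ & $\pm b$ \ or \ $\pm(2a-b)$ & $\pm b'$\\
$C_2,F$ & $\pm a$ \ or \ $\pm(2b-a)$ & $\pm a'$\\
$C_1,C_2,F$ & $\pm2a$ \ or \ $\pm2b$ & $0$
\end{tabular}
\end{center}
Each row gives values of the stated forms.
\end{proof}

With $a'=b'=0$ and unit vectors $a,b$ at an angle of $60^\circ$, we recover the Euclidean case of Proposition \ref{prop:three}. For that angle $a-b$ is as short as $a$ and $b$, which leaves no room for a perturbation. Opening the angle to about $70^\circ$ moves all middle values strictly between the short and the long ones, and we can then take $a'$ orthogonal to $a$ and $b'$ orthogonal to $b$.

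\begin{theorem}\label{thm:bridgeless}
Every bridgeless graph $G$ satisfies
$$\phic(G)\leq1+\frac{24}{\sqrt{145}}<2.9931.$$
\end{theorem}
\begin{proof}
Identify $\CC$ with $\RR^2$ and apply Lemma \ref{lem:values} with
$$a=(120,84),\quad b=(120,-84),\quad a'=(-7,10),\quad b'=(7,10).$$
Note that $\pm a'\pm b'$ is either $(0,\pm20)$ or $(\pm14,0)$. Up to the signs of the coordinates, the possible values are the following.
\begin{center}
\small
\begin{tabular}{l|l|l}
form & values & squared lengths\\ \hline
$a\pm a'$, \ $b\pm b'$ & $(113,94)$, $(127,74)$ & $21605$, $21605$\\
$(a+b)\pm a'\pm b'$ & $(226,0)$, $(240,20)$, $(254,0)$ & $51076$, $58000$, $64516$\\
$(a-b)\pm a'\pm b'$ & $(0,148)$, $(14,168)$, $(0,188)$ & $21904$, $28420$, $35344$\\
$(2a-b)\pm b'$ & $(113,242)$, $(127,262)$ & $71333$, $84773$\\
$(2b-a)\pm a'$ & $(113,242)$, $(127,262)$ & $71333$, $84773$\\
$2a$, \ $2b$ & $(240,168)$ & $85824$
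\end{tabular}
\end{center}
All squared lengths lie between $21605=149\cdot145$ and $85824=149\cdot24^2$, so the ratio between any two lengths is at most $24/\sqrt{145}$.
\end{proof}

\section{Applications and outlook}

\subsection{Implications for other norms}

Neither Proposition \ref{prop:trade} nor Lemma \ref{lem:values} refers to the Euclidean norm, so both can be used in any normed plane $X=(\RR^2,\|\cdot\|)$. Define $\phi_X(G)$ as in Definition \ref{def:main}, with $\|\cdot\|$ in place of the absolute value. Recall that $X$ is \emph{strictly convex} if its unit circle contains no segment or, equivalently, if the triangle inequality is strict for linearly independent vectors.

\begin{theorem}\label{thm:strict}
For every strictly convex normed plane $X$ there is a constant $c_X<3$ such that $\phi_X(G)\leq c_X$ for all bridgeless graphs $G$.
\end{theorem}
\begin{proof}
Fix a unit vector $a$, and suppose first that $b$ is a unit vector with $\|a-b\|=1$. Then $a$ and $b$ are linearly independent. Each of
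$$a+b,\qquad 2a-b=a+(a-b),\qquad 2b-a=b+(b-a)$$
is a sum of two independent unit vectors, so it has norm less than $2$. Each also has norm greater than $1$, by the strict triangle inequality applied to
$$2a=(a+b)+(a-b),\qquad 2a=(2a-b)+b,\qquad 2b=(2b-a)+a.$$

As $b$ runs over the unit circle, $\|a-b\|$ takes every value in $[0,2]$. Choose unit vectors $b_n$ with $\|a-b_n\|=1+1/n$. A subsequence converges to a vector $b$ as in the previous paragraph, so the strict inequalities proved there hold for some $b_n$ with $n\geq2$. From now on let $b$ be that vector. Then $a+b$, $a-b$, $2a-b$ and $2b-a$ all have norm in the open interval $(1,2)$.

Take nonzero vectors $a'$ and $b'$ parallel to supporting lines of the unit ball at $a$ and at $b$. By strict convexity, $\|a\pm a'\|>1$ and $\|b\pm b'\|>1$. If $a'$ and $b'$ are small enough, all the short and middle values in Lemma \ref{lem:values} have norm in $(1,2)$, while the long ones have norm $2$. These finitely many values do not depend on $G$. If $m>1$ is the least of their norms, we can take $c_X=1+2/m$.
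\end{proof}

In particular, the bound in Proposition \ref{prop:three} is not optimal for any $1<p<\infty$. The same happens with the $\ell_p$ version of Proposition \ref{prop:sqrt2}, once we restrict it to $4$-edge-connected graphs. Writing $\rho_p=\max\{2^{1/p},2^{1-1/p}\}$, it is proved in \cite{LLLS} that $\phi_{\ell_p}\leq1+\rho_p$ for graphs with a nowhere-zero $4$-flow, with equality for $K_4$.

\begin{corollary}
For every $1<p<\infty$ there is a constant $c_p<1+\rho_p$ such that $\phi_{\ell_p}(G)\leq c_p$ for all graphs $G$ with no small odd cuts.
\end{corollary}
\begin{proof}
For $p\geq2$ let $a=(1,0)$ and $b=(0,1)$, and for $p<2$ let $a=2^{-1/p}(1,1)$ and $b=2^{-1/p}(1,-1)$. Put $N(s)=\|sa+b\|_p$. For $|s|\leq1$, the value of $N(s)^p$ is $1+|s|^p$ in the first case and $\frac12\big((1+s)^p+(1-s)^p\big)$ in the second. Either way, $N$ is even and strictly increasing on $[0,1]$, with $N(0)=1$ and $N(1)=\rho_p$.

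With $u$ and $F$ as in Proposition \ref{prop:trade}, the values of the flow $u\,a+h_F\,b$ have norms between $1$ and $\max\{1+t,N(1-t)\}$. This maximum is less than $\rho_p$ for all sufficiently small $t>0$.
\end{proof}

\subsection{Conclusion and open questions}

We have seen that the bounds on the complex flow number obtained from $4$-flows and $6$-flows are not the true ones, for $4$-edge-connected graphs and for bridgeless graphs respectively. Conjecture \ref{conj:jain} and Problem \ref{prob:golden} are still open, and our arguments suggest some intermediate questions.

\begin{enumerate}
\item Does every graph with no small odd cuts have an even set $F$ and a real flow $u$ with $|u|=1$ outside $F$ and $|u|\leq2/3$ on $F$? This would combine the best features of the cases $t=0$ and $t=1/3$ of Proposition \ref{prop:trade}, and would lower $9/4$ to $1+\sqrt{13}/3$.

\item The gain in Theorem \ref{thm:bridgeless} is small because we must allow every choice of signs in Lemma \ref{lem:values}. Can the even sets involved be oriented so that the worst choices never occur?

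\item Can $c_X<3$ in Theorem \ref{thm:strict} be chosen independently of $X$? Our perturbation gains nothing along a flat part of the unit circle, so the $\ell_\infty$ plane is the natural test case.
\end{enumerate}

\end{document}
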